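\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{{\large \bf An asymptotic upper bound for multiple list colouring of triangle free planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $m$, Jiang and Zhu constructed a triangle free planar graph that is not $(3m+\lceil \frac{m}{17}\rceil-1,m)$-choosable. We prove a converse: for all sufficiently large $m$, every triangle free planar graph is $(3m+\lfloor \frac{6m}{19}\rfloor,m)$-choosable.
\end{abstract}

\section{Introduction}

Three colours suffice for a triangle free planar graph, by Gr\"otzsch's theorem \cite{Gr}, while lists of three colours do not, by an example of Voigt \cite{Vo}. We study how much of this gap remains when each vertex needs many colours.

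Suppose each vertex $v$ of a graph $G$ has a list $L(v)$ of colours. An {\em $m$-fold $L$-colouring} chooses an $m$-subset of each list so that the sets chosen at the two ends of any edge are disjoint. The graph is {\em $(a,m)$-choosable} if such a colouring exists whenever all lists have size $a$. Write $\Q$ for the class of triangle free planar graphs, and let
$$ch_m(\Q)=\min\{a: \text{every graph in $\Q$ is $(a,m)$-choosable}\}.$$
The {\em strong fractional choice number} of $\Q$ can be expressed \cite{XZ} as
$$ch_f^*(\Q)=\sup_{m\ge1}\frac{ch_m(\Q)-1}{m}.$$

By a theorem of Alon, Tuza and Voigt \cite{ATV}, each graph in $\Q$ is $(3m,m)$-choosable for some $m$ depending on the graph. Jiang and Zhu \cite{JZ} showed that no $m$ serves the whole class. They proved that
$$ch_m(\Q)\ge 3m+\Big\lceil \frac m{17}\Big\rceil$$
for every $m$, observed that $ch_m(\Q)\le 4m$, and asked for the value of $ch_f^*(\Q)$. Hu and Xu \cite{HX} recently proved by discharging that $ch_{4m}(\Q)\le 15m$ for every $m$. For large $m$ we lower their ratio from $3.75$ to $3.315$.

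\begin{theorem}\label{main}
The limit $\lambda=\lim_{m\to\infty}ch_m(\Q)/m$ exists, and $\lambda\le 3.315$. In particular, there is an integer $m_0$ such that for every $m\ge m_0$, every triangle free planar graph is $(3m+\lfloor \frac{6m}{19}\rfloor,m)$-choosable.
\end{theorem}

So the estimate of Jiang and Zhu becomes two-sided: its best possible asymptotic constant is $\lambda-3$, which lies between $\frac1{17}$ and $0.315$. We do not raise the lower bound $\frac1{17}$, and we have not been able to prove that it is optimal. Since $m$ has to be large, Theorem \ref{main} does not by itself bound $ch_f^*(\Q)$ from above.

The proof has two steps. The first extends any precolouring of a $4$-cycle when colours may be divided, using a min-max theorem for odd cycles. The second returns to whole colours by a sequence of local random recolourings, which are scheduled by a circle packing. Colouring with measurable sets (see \cite{DSV}) and induction on separating $4$-cycles are standard devices. Random rounding for a fixed graph is the idea behind \cite{ATV}. The difficulty here is that $m_0$ must not depend on the graph.

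\section{The proof of Theorem \ref{main}}

Besides Gr\"otzsch's theorem, we use two known results. The first is the planar dual of the $T$-join theorem of Edmonds and Johnson \cite{EJ}; see Hadlock \cite{Ha} for the duality and Guenin \cite{Gu} for a generalisation.

\begin{theorem}\label{odd}
Let $K$ be a planar graph with non-negative capacities on its edges. The minimum total capacity of an edge set $J$ such that $K-J$ is bipartite equals the maximum total weight of an assignment of non-negative real weights to the odd cycles of $K$ in which, for each edge $e$, the cycles through $e$ have total weight at most the capacity of $e$.
\end{theorem}

By Koebe's theorem \cite{Ko}, the vertices $v$ of a planar graph can be represented by closed discs $D_v$ with disjoint interiors, so that two discs touch exactly when their vertices are adjacent. Given such a representation, let $W_r(v)$ be the set of vertices $u$ for which there is a path of length at most $r$ from $v$ to $u$ on which every disc other than $D_u$ is smaller than $D_u$. Note that $v\in W_r(v)$. Nederlof, Pilipczuk and W\k{e}grzycki \cite{NPW} proved that ordering the vertices by non-increasing radius gives weak $r$-colouring number $O(r^4\ln r)$. We need only the following consequence.

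\begin{theorem}\label{coins}
There is a positive integer $c$ such that $|W_r(v)|\le cr^5$ for every such representation, every vertex $v$ and every $r\ge1$.
\end{theorem}

In the first step, lists and colour sets are subsets of $\mathbb R$ of finite Lebesgue measure $\mu$. For $P\subseteq V(G)$, we call $(G,P)$ {\em $\alpha$-extendable} if the following holds. Whenever each $p\in P$ is given a set $\phi(p)$ of measure at most $1$, and each $v\notin P$ is given a list $L(v)$ of measure at least $\alpha$, there are sets $\phi(v)\subseteq L(v)$ of measure $1$, for $v\notin P$, such that $\phi(u)\cap\phi(v)=\emptyset$ for every edge $uv$ with at most one end in $P$.

\begin{lemma}\label{four}
Let $\alpha=3.315$. If $G$ is a triangle free plane graph whose outer face is bounded by a $4$-cycle $C$, then $(G,V(C))$ is $\alpha$-extendable.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices, and fix a precolouring $\phi$ and lists $L$ for which there is no extension. If a $4$-cycle $C'\ne C$ has a vertex in its interior, then by minimality we can extend $\phi$ first to the vertices not in the interior of $C'$, and then from $C'$ to its interior. As cycles of length $4$ or $5$ in $G$ have no chords, it follows that
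\begin{equation}\label{faces}
\text{every $4$-cycle other than $C$ bounds an inner face of $G$.}
\end{equation}
If a vertex not on $C$ has two neighbours on $C$, then by (\ref{faces}) it is the only vertex not on $C$, and it can be coloured because $\alpha-2\ge1$. So there is no such vertex.

Let $H=G-V(C)$. Let $S$ be the set of vertices of $H$ with a neighbour on $C$, and let $F=V(H)\setminus S$. Remove from the list of each $s\in S$ the colour set of its neighbour on $C$. After shrinking the lists, we may assume that
$$\mu(L(s))=\alpha-1\quad(s\in S),\qquad \mu(L(v))=\alpha\quad(v\in F).$$

For an induced subgraph $K$ of $H$ and $x\in\mathbb R$, let $K_x=\{v\in V(K):x\in L(v)\}$. A {\em scheme} for $K$ assigns to each $U\subseteq V(K)$ a random independent set $I_U\subseteq U$ such that
\begin{itemize}
\item[(a)] $\Pr(s\in I_U)=1/(\alpha-1)$ for every $U$ and every $s\in U\cap S$;
\item[(b)] $\int_{L(v)}\Pr(v\in I_{K_x})\,dx\ge1$ for every $v\in V(K)\cap F$.
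\end{itemize}
To construct a scheme it is enough to achieve (a) with ``$\ge$'', since we can then discard $s$ from $I_U$ with a suitable probability.

Suppose $H$ has a scheme. For each non-empty $U$, divide the set $\{x:H_x=U\}$ into parts indexed by the independent sets $I\subseteq U$, in the proportions $\Pr(I_U=I)$, and give the part indexed by $I$ to the vertices of $I$. Every vertex gets measure at least $1$, which is a contradiction. So $H$ has no scheme. In particular $H$ is not bipartite, as otherwise a random side of the bipartition would give one.

Let $K$ be a smallest induced subgraph of $H$ with no scheme. From now on $S$ and $F$ denote their intersections with $V(K)$. Let $B$ be the set of edges of $K$ with both ends in $S$.

\begin{claim}\label{c1}
$|B|\le4$.
\end{claim}

Let $ss'\in B$, and suppose $K-\{s,s'\}$ has at least two components. Then $K$ is the union of two smaller induced subgraphs $K',K''$ which share exactly the vertices $s,s'$, and both have schemes. Fix $U\subseteq V(K)$. The random sets assigned to $U\cap V(K')$ and $U\cap V(K'')$ each contain at most one of $s,s'$. By (a), their intersections with $\{s,s'\}$ therefore have the same distribution. Couple them to agree on $\{s,s'\}$ and take their union. This gives a scheme for $K$, a contradiction. So $K-\{s,s'\}$ is connected or empty.

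Let $p,p'$ be the neighbours of $s,s'$ on $C$. They are distinct, as $G$ is triangle free. If they are adjacent, then $pss'p'$ bounds a face by (\ref{faces}). Otherwise the path $pss'p'$ divides the interior of $C$ into two regions bounded by $5$-cycles, and by the previous paragraph one of them contains no vertex of $K$. In both cases $G[V(C)\cup V(K)]$ has an inner face whose boundary contains an edge of $C$ and has $ss'$ as its only edge of $K$. Each edge of $C$ lies on just one inner face, so Claim \ref{c1} follows.

\begin{claim}\label{c2}
For $W\subseteq V(K)$, let $e(W)$ be the number of edges of $K[W]$. Then
$$\alpha\, e(W)+e(W\cap S)\le 2\alpha|W\cap F|+\frac{4\alpha+4}{5}|W\cap S|.$$
\end{claim}

We may assume $W\ne\emptyset$. The graph $G[V(C)\cup W]$ has $|W|+4$ vertices and $4+|W\cap S|+e(W)$ edges. By Euler's formula it has at most $2|W|+4$ edges, with equality only if all its faces are bounded by $4$-cycles. In the case of equality, (\ref{faces}) shows that it is the whole of $G$. Then $G$ is bipartite, which we have excluded. Hence
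\begin{equation}\label{euler}
e(W)\le 2|W\cap F|+|W\cap S|-1.
\end{equation}
It remains to show that $e(W\cap S)-\alpha\le\frac{4-\alpha}{5}|W\cap S|$. If $e(W\cap S)\le3$, the left side is negative. Otherwise $e(W\cap S)=4$ by Claim \ref{c1}, and (\ref{euler}) applied to $W\cap S$ gives $|W\cap S|\ge5$. This proves Claim \ref{c2}.

\medskip
For an edge $e$ of $K$, let $\ell(e)=\alpha$ if both ends of $e$ are in $F$, and $\ell(e)=\alpha-1$ otherwise. Thus $\mu(L(u)\cap L(v))\le\ell(uv)$. Put
$$\beta(v)=\frac{2\alpha}{5}\quad(v\in F),\qquad \beta(s)=\frac{4\alpha-6}{25}=0.2904\quad(s\in S).$$

\begin{claim}\label{c3}
There is a random set $J\subseteq E(K)$, with a random orientation of its edges, such that $K-J$ is always bipartite and
$$\sum_{u\in N_K(v)}\ell(uv)\,q(u,v)\le\beta(v)\qquad\text{for all }v\in V(K).$$
Here $q(u,v)$ is the probability that $uv$ is in $J$ and has head $v$.
\end{claim}

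By the minimax theorem, it suffices to find, for each $w:V(K)\to\mathbb R_{\ge0}$, one set $J$ with $K-J$ bipartite and
\begin{equation}\label{goal}
\sum_{uv\in J}\ell(uv)\min\{w(u),w(v)\}\le\sum_{v}\beta(v)w(v).
\end{equation}
Indeed, each edge of $J$ can then be directed to an end of smaller weight.

Give $uv$ the capacity $\ell(uv)\min\{w(u),w(v)\}$, and let $\nu$ be the minimum of the left side of (\ref{goal}). By Theorem \ref{odd}, there are weights on the odd cycles, with sum $\nu$, which respect these capacities. Let $y(e)$ be the total weight of the cycles through $e$. Define
$$t(e)=\frac{y(e)}{\ell(e)},\qquad t(v)=\max_{e\ni v}t(e),$$
with $t(v)=0$ if $v$ is isolated. Then $t(v)\le w(v)$. For a set $X$ of vertices or edges, $t(X)$ denotes the sum of $t$ over $X$.

Let $E=E(K)$, and let $E_S$ be the set of edges with at least one end in $S$. A cycle through one edge at $s\in S$ also uses a second edge at $s$, and $\ell$ is constant on the edges at $s$. Hence $\sum_{e\ni s}t(e)\ge2t(s)$. Summing over $S$ gives $t(E_S)+t(B)\ge2t(S)$. Since every odd cycle has at least five edges,
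$$5\nu\le\sum_{e\in E}y(e)=\alpha\,t(E)-t(E_S)\le\alpha\,t(E)+t(B)-2t(S).$$
For $\theta>0$, every edge with $t(e)>\theta$ has both ends in the set $\{v:t(v)>\theta\}$. Apply Claim \ref{c2} to this set and integrate over $\theta$. We obtain
$$\alpha\,t(E)+t(B)\le2\alpha\,t(F)+\frac{4\alpha+4}{5}\,t(S).$$
So $5\nu\le2\alpha\,t(F)+\frac{4\alpha-6}{5}t(S)\le5\sum_v\beta(v)w(v)$. This proves (\ref{goal}) and Claim \ref{c3}.

\medskip
We now construct a scheme for $K$. Fix a proper $3$-colouring of $K$, which exists by Gr\"otzsch's theorem. Given $U\subseteq V(K)$, choose $I_U$ as follows.
\begin{itemize}
\item With probability $\frac1{20}$, intersect $U$ with a uniformly random class of the $3$-colouring.
\item With probability $\frac{19}{20}$, choose $J$ as in Claim \ref{c3}. Delete from $U$ the heads of all those edges of $J$ that have both ends in $U$. Intersect what is left with a uniformly random side of a bipartition of $K-J$.
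\end{itemize}
In both cases $I_U$ is independent in $K$, and for $v\in U$,
$$\Pr(v\in I_U)\ge\frac1{60}+\frac{19}{40}\Big(1-\sum_{u\in N_K(v)\cap U}q(u,v)\Big).$$
For $s\in U\cap S$, Claim \ref{c3} gives
$$(\alpha-1)\Pr(s\in I_U)\ge\frac{2.315}{60}+\frac{19}{40}(2.315-0.2904)>1.$$
For $v\in F$, it gives
\begin{align*}
\int_{L(v)}\Pr(v\in I_{K_x})\,dx
&\ge\frac{\alpha}{60}+\frac{19}{40}\Big(\alpha-\sum_{u\in N_K(v)}q(u,v)\,\mu(L(u)\cap L(v))\Big)\\
&\ge\frac{\alpha}{60}+\frac{19}{40}\cdot\frac{3\alpha}{5}=\frac{181\alpha}{600}>1.
\end{align*}
So $K$ has a scheme, contrary to its choice.
\end{proof}

Call a number $\alpha>0$ {\em good} if $(G,P)$ is $\alpha$-extendable for every triangle free plane graph $G$ and every set $P$ of at most two vertices on a common face.

\begin{corollary}\label{good}
The number $3.315$ is good.
\end{corollary}

\begin{proof}
By adding isolated vertices, we may assume $P=\{u,v\}$ with $u\ne v$. Draw the edge $uv$ if it is absent, and replace it by two parallel paths of length two. The resulting graph is triangle free. Make the face between the two paths the outer face, precolour the two new vertices with the empty set, and apply Lemma \ref{four}.
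\end{proof}

We return to finite lists. Fix a good number $\alpha$ and a real number $\delta$ with $0<\delta<\frac12$. Let $G\in\Q$ have lists $L(v)$ of size $\lceil\alpha M\rceil$, where $M$ is a positive integer. A {\em partial colouring} assigns to each vertex a set $\phi(v)\subseteq L(v)$ of at most $M$ colours, so that adjacent vertices get disjoint sets. We write
$$h_\phi(v)=\min\{|\phi(v)|/M,\ 1-\delta\}.$$
A {\em patch} of $G$ is a pair $(R,P)$ of disjoint vertex sets such that $|P|\le2$ and $G[R\cup P]$ has a plane embedding with $P$ on one face. A vertex $v\in R$ is {\em $r$-deep} if every path of length at most $r$ in $G-P$ that starts at $v$ lies in $R$. The next lemma almost completes the colouring of the deep vertices. The cost to the other vertices is exponentially small in $r$.

\begin{lemma}\label{patch}
Let $r,N$ be positive integers, let $\gamma=(1-\delta)^r$, and let $M$ be so large that $N\lceil\alpha M\rceil<(\gamma M)^2$. Let $(R,P)$ be a patch of $G$ with $|R|\le N$. For every partial colouring $\phi$, there is a partial colouring $\phi'$ which agrees with $\phi$ outside $R$ and satisfies:
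\begin{itemize}
\item[1] $h_{\phi'}(v)\ge h_\phi(v)-3\gamma$ for every $v\in R$.
\item[2] $h_{\phi'}(v)\ge 1-\delta-3\gamma$ for every $r$-deep $v\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent the colours $i$ by pairwise disjoint intervals $X_i$ of length $1/M$. Then each list has measure at least $\alpha$, and $\phi(p)$ has measure at most $1$ for $p\in P$. As $\alpha$ is good, the colouring of $P$ extends in $G[R\cup P]$ by sets $\psi(v)$ of measure $1$, for $v\in R$.

For $v\in R$, let $d(v)$ be the distance in $G-P$ from $v$ to $V(G)\setminus(R\cup P)$, possibly infinite. Put
$$g(v)=(1-\delta)^{\max\{0,\,r+1-d(v)\}}.$$
For each colour $i$ choose $\xi_i\in X_i$ and $\tau_i\in[0,1)$, all uniformly and independently. We say that $v\in R$
\begin{itemize}
\item {\em receives} $i$ if $d(v)\ge2$, $\xi_i\in\psi(v)$ and $\tau_i<g(v)$;
\item {\em keeps} $i$ if $i\in\phi(v)$ and $\tau_i\ge g(v)/(1-\delta)$.
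\end{itemize}
These two events exclude each other. Let $\phi'(v)$ consist of the colours that $v$ receives or keeps, and let $\phi'=\phi$ outside $R$.

We check that adjacent vertices get disjoint sets. Old colours do not conflict with each other. Suppose $u$ receives $i$, and let $v$ be a neighbour of $u$. Then $v\in R\cup P$, since $d(u)\ge2$. If $v\in P$, then $i\notin\phi(v)$ by the choice of $\psi$. If $v\in R$, then $v$ does not receive $i$, because $\psi(u)\cap\psi(v)=\emptyset$. It does not keep $i$ either, because $\tau_i<g(u)\le g(v)/(1-\delta)$.

If $d(v)=1$, then $g(v)=\gamma$, and so $\mathbb E|\phi'(v)|\ge|\phi(v)|-2\gamma M$. If $2\le d(v)\le r$, then $\eta=g(v)/(1-\delta)$ is at most $1$, and
$$\mathbb E|\phi'(v)|=\eta(1-\delta)M+(1-\eta)|\phi(v)|\ge h_\phi(v)M.$$
If $d(v)>r$, that is, if $v$ is $r$-deep, then $\mathbb E|\phi'(v)|=M$.

Each $|\phi'(v)|$ is a sum of $\lceil\alpha M\rceil$ independent indicator variables. By Chebyshev's inequality, it falls more than $\gamma M$ below its mean with probability less than $1/N$. So in some outcome this happens for no $v\in R$. Take such an outcome, and cut each set with more than $M$ colours down to $M$ colours.
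\end{proof}

\begin{lemma}\label{upper}
If $\alpha$ is good, then $\limsup_{m\to\infty}ch_m(\Q)/m\le\alpha$.
\end{lemma}

\begin{proof}
Let $0<\delta<\frac12$, and let $c$ be as in Theorem \ref{coins}. Choose $r$ so large that $k=7cr^6+1$ and $\gamma=(1-\delta)^r$ satisfy
$$108(k+2)\gamma\le\delta.$$
Let $N=9\cdot4^k$, and let $M$ be large enough for Lemma \ref{patch}. These choices do not depend on the graph.

Let $G\in\Q$ have lists of size $\lceil\alpha M\rceil$. Represent $G$ by touching discs $D_v$ of radii $\rho_v$. For an integer $j$, let $G_j$ be the subgraph induced by the vertices with $\rho_v\ge2^{j-k}$. For a point $z$ of the lattice $2^j\mathbb Z^2$, let $O_{j,z}$ be the open disc with centre $z$ and radius $3\cdot2^j$, and put
\begin{align*}
R_{j,z}&=\{v\in V(G_j): D_v\subseteq O_{j,z}\},\\
P_{j,z}&=\{v\in V(G_j): D_v\cap O_{j,z}\ne\emptyset,\ \rho_v\ge20\cdot2^j\}.
\end{align*}
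These two sets are disjoint, and comparing areas gives $|R_{j,z}|\le N$.

\medskip
{\em The pair $(R_{j,z},P_{j,z})$ is a patch of $G_j$.} Each disc of $P_{j,z}$ contains a disc of radius $20\cdot2^j$ whose centre is within distance $23\cdot2^j$ of $z$. Among three such centres, two would be at distance at most $23\sqrt3\cdot2^j<40\cdot2^j$, which is impossible. So $|P_{j,z}|\le2$.

Draw $G[R_{j,z}\cup P_{j,z}]$ by joining the centres of touching discs. We need only consider the case where $P_{j,z}$ consists of two non-adjacent vertices $u,v$. Both $D_u$ and $D_v$ meet the boundary circle of $O_{j,z}$, and no disc of $R_{j,z}$ does. Take a shortest arc of this circle from $D_u$ to $D_v$ and extend it by a radius of each of these discs. The resulting curve meets the drawing only at $u$ and $v$, so they lie on a common face.

\medskip
{\em Each vertex $v$ lies in at most $36(k+2)$ of the sets $R_{j,z}$.} If $v\in R_{j,z}$, then $2^{j-k}\le\rho_v<3\cdot2^j$, which leaves at most $k+2$ values of $j$. For each $j$, at most $36$ lattice points are at distance less than $3\cdot2^j$ from the centre of $D_v$.

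\medskip
{\em Each vertex $v$ is $r$-deep in some patch $(R_{j,z},P_{j,z})$ of $G_j$.} Say that $u\in W_r(v)$ {\em spoils} $j$ if
$$\frac{2^j}{r+1}<\rho_u<20\cdot2^j.$$
Each $u$ spoils at most $\log_2(20(r+1))+1\le7r$ integers. By Theorem \ref{coins}, fewer than $k$ integers are spoiled. Hence there is an unspoiled $j$ with $\rho_v\le2^j\le2^k\rho_v$. Then $v\in V(G_j)$. Call a disc {\em small} if its radius is at most $2^j/(r+1)$. As $v$ does not spoil $j$, the disc $D_v$ is small. Choose a lattice point $z$ within distance $2^j$ of its centre.

Consider a path of length at most $r$ in $G_j-P_{j,z}$ that starts at $v$. As long as its discs are small, they stay at distance less than $2^{j+1}$ from the centre of $D_v$, so their vertices belong to $R_{j,z}$. Suppose $D_u$ is the first disc on the path that is not small. Then $u\in W_r(v)$, and $D_u$ meets $O_{j,z}$ because it touches the preceding disc. Since $u\notin P_{j,z}$, we have $\rho_u<20\cdot2^j$. So $u$ spoils $j$, a contradiction. Thus $v$ is $r$-deep.

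\medskip
Now start with all colour sets empty. Go through the finitely many pairs $(j,z)$ with $R_{j,z}\ne\emptyset$ in order of non-increasing $j$, and apply Lemma \ref{patch} to the patch $(R_{j,z},P_{j,z})$ of $G_j$. At that moment the vertices outside $G_j$ still have empty sets, so we always have a partial colouring of $G$.

Each vertex $v$ is $r$-deep at some step, and it is involved in at most $36(k+2)$ steps. So the final partial colouring $\phi$ satisfies
$$h_\phi(v)\ge1-\delta-108(k+2)\gamma\ge1-2\delta.$$
Taking $M=\lceil m/(1-2\delta)\rceil$, we get $ch_m(\Q)\le\lceil\alpha M\rceil$ for all large $m$. Letting $\delta$ tend to $0$ proves the lemma.
\end{proof}

The converse uses the gluing construction of Zhu \cite{Zhu} and of Jiang and Zhu \cite{JZ}.

\begin{lemma}\label{lower}
If $\alpha>0$ is not good, then $\liminf_{m\to\infty}ch_m(\Q)/m\ge\alpha$.
\end{lemma}

\begin{proof}
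Take an $n$-vertex triangle free plane graph $G$, distinct vertices $u,v$ on a common face, a precolouring and lists which show that $\alpha$ is not good. We may delete the edge $uv$ if it is present. Remove $\phi(u)$ from the lists of the neighbours of $u$, and $\phi(v)$ from the lists of the neighbours of $v$.

The remaining lists divide their union into fewer than $2^n$ atoms. Replace each atom $X$ by $\lfloor m\mu(X)\rfloor$ colours. From these finite lists $G-\{u,v\}$ has no $m$-fold colouring, since each colour can be regarded as a part of its atom of measure $1/m$. Put $a=\lfloor\alpha m\rfloor-2^n$. A vertex with $i$ neighbours in $\{u,v\}$ has at least $a-im$ colours in its list.

We show that $ch_m(\Q)>a$, which is clear if $a<m$. Otherwise give $u$ and $v$ disjoint lists of $a$ new colours. For each choice of $m$-subsets $A_u\subseteq L(u)$ and $A_v\subseteq L(v)$, take a copy of $G$. In this copy, add $A_u$ to the lists of the neighbours of $u$, and $A_v$ to the lists of the neighbours of $v$. Glue all the copies together at $u$ and $v$. The resulting graph belongs to $\Q$, all its lists have size at least $a$, and it has no $m$-fold colouring from these lists.
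\end{proof}

By Lemmas \ref{upper} and \ref{lower}, $ch_m(\Q)/m$ converges to the infimum $\lambda$ of the good numbers. By Corollary \ref{good}, $\lambda\le3.315<3+\frac6{19}$. Theorem \ref{main} follows.

\section{Some open questions}

The proof identifies $\lambda$ with the threshold for extending two precoloured vertices on a common face. So the constant $\frac1{17}$ can be raised for large $m$ only if there is a better two-terminal gadget than the one in \cite{JZ}. We have not found one.

\begin{question}\label{q1}
Is $\lambda=3+\frac1{17}$?
\end{question}

A positive answer cannot come from improving the constant in Lemma \ref{four} alone. The following adaptation of the gadget in \cite{JZ} shows that the lemma fails for $\alpha=3+\epsilon$ with $0\le\epsilon<\frac1{10}$.

Inside $C=v_1v_2v_3v_4$, draw a $5$-cycle $y_1y_2y_3y_4y_5$ and the edges $v_iy_i$ for $i\le4$. Add a vertex $p$ adjacent to $v_1,y_5$ and a vertex $q$ adjacent to $v_4,y_5$. Inside the face $y_5pv_1v_4q$, draw a $5$-cycle $Z$ joined to the boundary of this face by a perfect matching. Take disjoint sets $A,B,D,E$ of measures $1,1,2+\epsilon,\epsilon$, and precolour $C$ with further disjoint sets of measure $1$. Each neighbour of $v_i$ inside $C$ has $\phi(v_i)$ in its list. Apart from this, the lists of $p$ and $q$ are $A\cup B\cup E$, and the lists of $y_1,\dots,y_5$ and of the vertices of $Z$ contain $D$. Add $A$ to the lists of $y_5$ and its neighbour on $Z$, and add $B$ to the lists of the neighbours of $p$ and $q$ on $Z$.

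A $5$-cycle uses each colour at most twice. So in an extension, $y_5$ takes measure at least $1-2\epsilon$ from $A$, and then each of $p,q$ takes measure at least $1-3\epsilon$ from $B$. The vertices of $Z$ get total measure at most $2(2+\epsilon)+2\epsilon+6\epsilon<5$, a contradiction.

\medskip
We have $ch_f^*(\Q)\ge\lambda$, and if the inequality is strict, then the supremum defining $ch_f^*(\Q)$ is attained at some finite $m$.

\begin{question}
Is $ch_f^*(\Q)=\lambda$?
\end{question}

By Theorem \ref{main}, every triangle free planar graph is $(10m,3m)$-choosable once $m$ exceeds an absolute constant. The constant given by the proof is very large.

\begin{question}
Is every triangle free planar graph $(10,3)$-choosable?
\end{question}

\end{document}
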